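\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Pa}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Realizations for level dependent volatilities]{Classification of finite-dimensional realizations for interest rate models with level dependent volatility}
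\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Heath--Jarrow--Morton models whose volatility is an analytic function of the time to maturity, of the forward rate itself and of finitely many benchmark forward rates. We determine those which admit finite-dimensional realizations at all initial curves: they are affine, quadratic Gaussian or of lognormal type. The numbers of factors and of Brownian motions are arbitrary, and no non-degeneracy is assumed. Every other model is infinite-dimensional at a generic initial curve, even in the sense of Hausdorff dimension. For purely local volatilities the exceptional initial curves are analytic on a dense open set.
\end{abstract}
\maketitle

\section{Introduction}

Fix a horizon $L>0$ and times to maturity $0=x_0<\dots<x_p<L$. Let $\Omega$ be a relatively open subset of $[0,L]\times\R$ whose sections $\Omega_x$ are non-empty intervals, and let $\cU\subset C^\infty[0,L]$ be the open convex set of curves with graph in $\Omega$. The \emph{benchmark rates} of $h\in\cU$ are
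\[
\xi(h)=(h(x_0),\dots,h(x_p))\in\Xi:=\Omega_{x_0}\times\dots\times\Omega_{x_p}.
\]
A \emph{volatility} is a real analytic map $\sigma=\sigma(x,y,\xi):\Omega\times\Xi\to\R^d$. At $x=0$ and $x=L$ analyticity means the existence of a local analytic extension. With a $d$-dimensional Brownian motion $W$, the equation of Heath, Jarrow and Morton \cite{HJM} for the forward rates $f(t,T)$, $t\le T\le L$, reads
\begin{equation}\label{hjm}
\begin{gathered}
df(t,T)=\Big\langle\Sigma_t(T),\int_t^T\Sigma_t(u)\,du\Big\rangle dt+\langle\Sigma_t(T),dW_t\rangle,\qquad f(0,\cdot)=h\in\cU,\\
\Sigma_t(T)=\sigma(T-t,f(t,T),\xi_t),\qquad \xi_t=\xi(f(t,t+\cdot)).
\end{gathered}
\end{equation}
It has a unique solution up to a stopping time $\tau>0$, and all our statements are local in time. Write $Ah=h'$, $(Ih)(x)=\int_0^xh$ and $\sigma_i(h)=\sigma_i(\cdot,h(\cdot),\xi(h))$. Then $r_t=f(t,t+\cdot)$ satisfies $dr=\mu(r)\,dt+\sum_i\sigma_i(r)\circ dW^i$, where
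\[
\mu=A+\sum_i\sigma_i\,I\sigma_i-\frac12\sum_iD\sigma_i\cdot\sigma_i .
\]
The bracket of vector fields on $\cU$ is $[X,Y]=DY\cdot X-DX\cdot Y$.

The model has a \emph{finite-dimensional realization at $h$} if $f(t,T)=G(t,Z_t,T)$ up to a positive stopping time, for a smooth function $G$ and a finite-dimensional, possibly time-inhomogeneous diffusion $Z$. We also use a much weaker notion, which involves neither a manifold nor a state process. The model is \emph{finite-dimensional at $h$} if there are Borel sets $B_t\subset C[t,L]$ of uniformly bounded Hausdorff dimension such that
\[
\limsup_{t\downarrow0}\ \Pa\big(t<\tau,\ f(t,\cdot)\in B_t\big)>0 .
\]

We shall prove that a model which is finite-dimensional at a non-meagre set of initial curves belongs to one of the following three classes. Conversely, every member of these classes has a finite-dimensional realization at every initial curve (Theorem~\ref{main}).
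\begin{description}
\item[(A) Affine] There is a finite-dimensional space $\fa$ of vector fields of the form $h\mapsto ch+u$, with $c\in\R$ and $u$ analytic, such that $\sigma_1,\dots,\sigma_d$ and all $[\mu,X]$, $X\in\fa$, are linear combinations of elements of $\fa$ whose coefficients are analytic functions of $\xi(h)$.
\item[(Q) Quadratic] For a sign $\epsilon$ and a function $v$ with $\epsilon(y-v(x))>0$ on $\Omega$,
\[
\sigma(x,y,\xi)=\sqrt{2\epsilon(y-v(x))}\;s(\xi)^\top\eta(x).
\]
Here $s$ is an analytic matrix function for which $a=ss^\top$ is constant, and the column vector $\eta$ and $v$ satisfy, for a constant matrix $C$,
\[
\eta'=C\eta-\epsilon\,\Gamma a\eta,\qquad \Gamma=I(\eta\eta^\top),\qquad v'=\tfrac\epsilon2\,\eta^\top a\eta .
\]
\item[(L) Lognormal] $\sigma(x,y,\xi)=(y-v)\lambda(\xi)$, with a constant $v$ and an arbitrary analytic $\lambda:\Xi\to\R^d$.
\end{description}
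The forward curve is then, respectively, an affine, a quadratic or a rational function of the state.

The systematic study of realizations by means of Lie algebras is due to Bj\"ork and Svensson \cite{BS}. Filipovi\'c and Teichmann gave it a general framework in \cite{FT1}, and showed in \cite{FT2} that invariant manifolds automatically consist of smooth curves. Their classification concerns volatilities which see the curve only through finitely many linear functionals. In the case of minimal dimension it is as follows; see \cite[Section~4]{FT3}.

\begin{theorem}[Filipovi\'c--Teichmann]\label{ft}
Let $\sigma_i=\phi_i\circ\ell$, where $\ell$ is a continuous linear map from the space of forward curves to a Euclidean space and the $\phi_i$ are smooth, pointwise linearly independent maps into $D(A^\infty)$, with values vanishing at infinity. Assume that $(\ell,\ell A,\dots,\ell A^q)$ is open for all $q$. If there is a $(d+1)$-dimensional realization, time included, around every curve of a connected open set, then the model has an affine term structure there.
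\end{theorem}

This leaves out the dependence of $\Sigma_t(T)$ on $f(t,T)$, which is the form of state dependence in the original existence theorem of \cite{HJM}. The closest earlier result on such local volatilities is \cite[Section~5]{FT3}. It treats $d=1$ and two-dimensional realizations, arrives at the Vasicek model, and is taken there as evidence that dependence on the level rules out realizations altogether. The calculation leads to $\partial_y(\sigma\partial_y\sigma)=0$, and the square root solutions are discarded as non-smooth. They are, however, smooth on open sets of curves, so that the conclusion has to be amended.

\begin{example}
Let $d=1$ and $\sigma(x,y)=\sqrt{2y-\tanh x}\,/\cosh x$ on $\{2y>\tanh x\}$. This is of class {\rm(Q)}, and $[\mu,\sigma]=0$. For every initial curve there is a deterministic $g$ with
\[
f(t,T)=\frac12\tanh(T-t)+\frac12\Big(g(t,T)+\frac{W_t}{\cosh(T-t)}\Big)^2 .
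\]
\end{example}

The models on our list are known in essence. Class (A) contains the Hull--White extensions of the Vasicek and Cox--Ingersoll--Ross models and the models of \cite{RS}. Class (Q) consists of quadratic Gaussian models, for which see \cite{Jam}. Explicit solutions for (L) with deterministic $\lambda$ appear in \cite{GK,PZ}. What is new is that there are no others. Note that Theorem~\ref{ft} admits smooth $\phi_i$ and general functionals, whereas we need analyticity and point evaluations. In return we allow dependence on the level, any dimension and any degeneracy, and we ask for no regularity of the realization.

The difficulty is that the drift is non-local, so that brackets produce iterated integrals of growing depth. In Section~\ref{sec:rank} we show that finite rank forces their leading terms to generate a nilpotent Lie algebra. Section~\ref{sec:class} derives the classification from this. In Section~\ref{sec:appl} we specialize to purely local volatilities, where a single non-analytic initial curve decides the question; this is a regularity result in the spirit of \cite{FT2}. The passage from the law of the solution to the Lie algebra is carried out in the appendix.

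\section{The rank condition revisited}\label{sec:rank}

Let $\cL$ be the smallest Lie algebra of vector fields which contains $\sigma_1,\dots,\sigma_d$ and is stable under $\ad\mu$, and let $\cL(h)=\{X(h):X\in\cL\}$. We first describe the vector fields that can occur in $\cL$.

Let $\cA$ be the space of analytic functions on the connected set $\Omega$, and $\cA_0$ the subspace of functions of $x$ alone. We identify $g\in\cA$ with the vector field $h\mapsto g(\cdot,h(\cdot))$. The bracket on $\cA$ is then that of the fields $g\partial_y$, and $[g,A]=g_x$. Let $\cR_k$ be the span of the iterated integrals
\begin{equation}\label{iter}
g_0\,I(g_1I(g_2\cdots Ig_l)),\qquad g_0,\dots,g_l\in\cA,
\end{equation}
of \emph{depth} $l\le k$, and let $\cR=\bigcup_k\cR_k$. The shuffle formula for products of iterated integrals gives $\cR_k\cR_l\subset\cR_{k+l}$ and $[\cR_k,\cR_l]\subset\cR_{k+l}$.

Choose a basis of a complement of $\cA_0$ in $\cA$, and call its elements letters. For a word $w=g_1\dots g_l$ let $I_w$ be \eqref{iter} with $g_0=1$. If one of $g_1,\dots,g_l$ in \eqref{iter} lies in $\cA_0$, an integration by parts lowers the depth. By induction, every $X\in\cR_k$ is a finite sum $\sum_{|w|\le k}c_wI_w$ with $c_w\in\cA$.

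\begin{lemma}\label{indep}
Suppose that $h\in\cU$ is analytic at no point of an open interval $J$. If $X=\sum c_wI_w$ and $X(h)=0$ on $J$, then all $c_w$ vanish.
\end{lemma}

\begin{proof}
By a relation we mean an identity $\sum_wc_w(x,h(x))z_w(x)=0$ on a subinterval of $J$, where $z_w=I_w(h)$ and the finitely many $c_w$ are analytic on the part of $\Omega$ over that subinterval and not all zero. We have to show that there is none.

Given a relation, put $\Phi(x,y,z)=\sum c_w(x,y)z_w$. After adding the final segments of all words involved, the vector $z$ solves a system $z'=M(x,h(x))z$ with $M$ analytic. If $\Phi_y(x,h(x),z(x))\ne0$ at some $x$, then near this point $h$ is an analytic function of $(x,z)$. So $z$ solves an analytic differential equation and $h$ is analytic there, which is excluded. Hence $\Phi_y$ vanishes along the curve, and by iteration so do all $\partial_y^k\Phi$. Thus $\Phi(x,y,z(x))=0$ for all $y\in\Omega_x$. Fixing a suitable $y$ and shrinking the interval, we obtain a relation without new words whose coefficients depend on $x$ only. Any prescribed non-zero coefficient can be made equal to $1$.

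The rest is the usual argument for the independence of iterated integrals, cf.\ \cite{DDMS}. Take a relation in which the maximal word length $k$ is minimal and, subject to this, the number of words of length $k$ is minimal. Clearly $k\ge1$. Normalize it as above, with coefficient $1$ for one word of length $k$. Differentiation gives an identity with coefficients $c_w'+\sum_gc_{gw}\,g$, the sum running over letters. It has fewer words of length $k$, so all its coefficients vanish. Hence $c_w$ is constant for $|w|=k$, and $\sum_gc_{gw}\,g\in\cA_0$ for $|w|=k-1$. This contradicts the choice of the letters.
\end{proof}

For every $\xi\in\Xi$ there is a nowhere analytic $h\in\cU$ with $\xi(h)=\xi$. In particular the $c_w$ are determined by $X$, and
\[
\cR_k/\cR_{k-1}=\cA\otimes(\cA/\cA_0)^{\otimes k}.
\]
We call the elements of these spaces \emph{symbols}. An element $a\in\cA$ acts on $w=g_0\otimes\dots\otimes g_k$ by the Leibniz rule, through $[a,g_0]$ on the first factor and $a\partial_yg_i$ on the others; we write $a\cdot w$. Differentiating \eqref{iter} along $aIb$ and shuffling gives
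\begin{equation}\label{symb}
\begin{split}
[a\otimes b,w]={}&\sum_{r=0}^k\big(a\cdot(g_0\otimes\dots\otimes g_r)\big)\otimes b\otimes g_{r+1}\otimes\dots\otimes g_k\\
&-a\otimes(g_0\partial_yb)\otimes g_1\otimes\dots\otimes g_k .
\end{split}
\end{equation}
In this formula $x$ is only a parameter. We may therefore restrict all factors to one value of $x$ and an interval of values of $y$, and change the coordinate on that interval. The first factor is then a vector field, and the others are functions modulo constants. A family of symbols of depth one is \emph{nilpotent} if all sufficiently long brackets $[q,[q',[\dots]]]$ of its members vanish. This property survives restriction and passes to the complex span.

Next we allow dependence on jets. Let $j^qh\in\cJ_q=\Xi\times\R^{q(p+1)}$ be the vector with components $j^l_\alpha=h^{(l)}(x_\alpha)$, $0\le l\le q$, $0\le\alpha\le p$. Let $\cF_q$ consist of the fields $X(h)=\tilde X(j^qh,h)$, where $\tilde X$ is a finite sum of terms
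\[
Y_0\cdot(IY_1)(x_{\alpha_1})\cdots(IY_r)(x_{\alpha_r}),\qquad r\ge0,
\]
and each $Y_i$ is of the form \eqref{iter} with functions analytic on $\Omega\times\cJ_q$. The depth of such a term is that of $Y_0$. We call $X$ \emph{scalar} if each $Y_0$ is a function of the jet alone. Let $\cF_{-1}$ be defined in the same way without jets, and let $\cF=\bigcup_q\cF_q$. For $X\in\cF$ the numbers $X(h)(x)$ are analytic along segments in $\cU$. We regard $X_1\wedge\dots\wedge X_k$ as the family of all $k\times k$ determinants of such numbers. So it vanishes identically as soon as it vanishes on a non-empty open subset of $\cU$.

\begin{lemma}\label{closure}
Let $q\ge0$.
\begin{enumerate}
\item $\cF_q$ is a Lie algebra.
\item For $X\in\cF_q$ we have $[A,X]-\sum_\alpha j^{q+1}_\alpha\,\partial\tilde X/\partial j^q_\alpha\in\cF_q$, and $\ad A$ does not increase the depth.
\item If $X_1,\dots,X_k\in\cF_q$ and $X_1\wedge\dots\wedge X_k=0$ on $\cU$, then $\tilde X_1\wedge\dots\wedge\tilde X_k=0$ on $\cJ_q\times\cU$.
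\end{enumerate}
\end{lemma}

\begin{proof}
The space $\cF_q$ is closed under products and under $I$. For $X\in\cF_q$ and $l\le q$, the function $X(h)^{(l)}(x_\alpha)$ is a scalar in $\cF_q$. This gives (1).

For (2), keep the jet fixed and put $\delta\tilde X=D_h\tilde X\cdot h'-\tilde X'$. This is a derivation with $\delta g=-g_x$ and
\[
\delta(IY)=I\delta Y-Y(0),\qquad \delta\big((IY)(x_\alpha)\big)=(I\delta Y)(x_\alpha)+Y(x_\alpha)-Y(0).
\]
So $\delta\tilde X$ defines an element of $\cF_q$ of no greater depth. The remaining part of $[A,X]$ is $\sum_{l\le q,\alpha}j^{l+1}_\alpha\,\partial\tilde X/\partial j^l_\alpha$.

For (3), let $(j,h)$ be given. Gluing Taylor polynomials into $h$, we find $h_\nu\in\cU$ with $j^qh_\nu=j$ which agree with $h$ outside the $1/\nu$-neighborhoods of the $x_\alpha$ and have their graphs in a fixed compact subset of $\Omega$. By dominated convergence, $X_i(h_\nu)(x)\to\tilde X_i(j,h)(x)$ for $x\notin\{x_0,\dots,x_p\}$, and (3) follows.
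\end{proof}

Since $\sigma_i$ and $\mu-A$ lie in $\cF_0$, we have $\cL\subset\cF$. The volatility $\sigma=0$ is of class (A) and is excluded from now on. Up to and including Lemma~\ref{aff} we make the following

\begin{assumption}[finite rank]
$n:=\sup_{h\in\cU}\dim\cL(h)<\infty$.
\end{assumption}

The set $\cU_0$ on which $\dim\cL(h)=n$ is open and dense. Let $\cM$ be the space of $X\in\cF$ with $X(h)\in\cL(h)$ on $\cU_0$. Locally on $\cU_0$ such a field is a combination of elements of $\cL$ with smooth coefficients. Hence $\cM$ is a Lie algebra, stable under $\ad\mu$ and under multiplication by scalars of $\cF$. By continuity $\dim\cM(h)\le n$ for all $h\in\cU$. Evaluating at a nowhere analytic curve, we see from Lemma~\ref{indep} that
\[
\fg:=\cM\cap\cR
\]
is a Lie algebra of dimension at most $n$.

The next lemma says that jets may be frozen. The idea of eliminating the highest derivative comes from the proof of Theorem~\ref{ft} in \cite{FT1}.

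\begin{lemma}\label{freeze}
If $X\in\cM\cap\cF_q$ and $j\in\cJ_q$, then $\tilde X(j,\cdot)\in\cM$.
\end{lemma}

\begin{proof}
Call $X_1,\dots,X_n\in\cM$ a frame if their wedge product is not identically zero. A field $X\in\cF$ then lies in $\cM$ if and only if $X\wedge X_1\wedge\dots\wedge X_n=0$. By Lemma~\ref{closure}(3) it suffices to find a frame in $\cF_{-1}$.

Take a frame in some $\cF_q$, $q\ge0$, and put $\omega=\tilde X_1\wedge\dots\wedge\tilde X_n$. Since $[\mu,X_i]\in\cM$, we have $\widetilde{[\mu,X_i]}\wedge\omega=0$ on $\cJ_{q+1}\times\cU$. Differentiating with respect to $j^{q+1}_\alpha$ gives $(\partial\tilde X_i/\partial j^q_\alpha)\wedge\omega=0$. So $\partial\omega/\partial j^q_\alpha$ is a multiple of $\omega$ wherever $\omega\ne0$. By analyticity, $\omega$ stays on one line when only $j^q_0,\dots,j^q_p$ vary. Now choose $h^*$ with $\omega(j^qh^*,h^*)\neq0$, and fix these variables at their values for $h^*$. We obtain $n$ fields in $\cF_{q-1}$ which are independent at $h^*$, hence on a dense open set. They have the same span as the $X_i$ wherever both families are independent. Thus they form a frame, and we conclude by induction.
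\end{proof}

Write $\sigma_i^\xi=\sigma_i(\cdot,\cdot,\xi)\in\cA$ and $\partial_\alpha=\partial/\partial\xi_\alpha$. By the lemma, the span $S$ of all $\sigma_i^\xi$ lies in $\fg$. So it is finite-dimensional, contains the $\partial_\alpha\sigma^\xi_i$, and generates a Lie algebra $\fs\subset\fg\cap\cA$. Put
\[
Q^\xi=\sum_i\sigma_i^\xi I\sigma_i^\xi,\qquad B^\xi=-\tfrac14\partial_y|\sigma^\xi|^2,\qquad N^\xi=Q^\xi+B^\xi,
\]
and $\nu(h)=Ah+N^{\xi(h)}(h)$. Then $\mu-\nu$ is a combination of elements of $S$ with coefficients analytic in $\xi(h)$, so $\ad\nu$ preserves $\cM$. For $g\in\fg\cap\cA$ we have $[g,\nu](h)=R_g^{\xi(h)}(h)$, where, again by Lemma~\ref{freeze},
\begin{equation}\label{star}
R_g^\xi:=[g,A+N^\xi]+\sum_\alpha g(x_\alpha,\xi_\alpha)\,\partial_\alpha N^\xi\in\fg\qquad\text{for all }\xi\in\Xi.
\end{equation}

\begin{lemma}\label{module}
The function $y$ lies in a finite-dimensional space $E\subset\cA$ which is invariant under $g\partial_y$ for all $g\in\fs$. For $g\in\fs$ and $\xi\in\Xi$, the fields $(\ad g)^k(A+B^\xi)$, $k\ge0$, span a finite-dimensional space.
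\end{lemma}

\begin{proof}
The span of $\fg$ and all $A+N^\xi$ is finite-dimensional, and by \eqref{star} it is an $\fs$-module. Since $[g,A]\in\cR_0$, it follows that the symbols
\[
q_0^\xi=\sum_i\sigma_i^\xi\otimes\sigma_i^\xi
\]
generate a finite-dimensional submodule of $\fs\otimes(\cA/\cA_0)$. Its contractions with $\fs^*$ span a finite-dimensional $\fs$-invariant subspace of $\cA/\cA_0$. This subspace contains the classes of the $\sigma_i^\xi$, because the contractions of a real tensor $\sum e_i\otimes e_i$ span all $e_i$. As $\sigma_i^\xi\partial_yy=\sigma_i^\xi$, it remains invariant when we add the class of $y$. Lift the result to a finite-dimensional $E_0\subset\cA$ containing $y$. Since $\fs$ annihilates $\cA_0$, the space $E$ spanned by $E_0$ and all $g\partial_yE_0$, $g\in\fs$, is invariant.

Finally $Q^\xi$ lies in the finite-dimensional $\fs$-module spanned by the $gIe$ with $g\in\fs$, $e\in E$. This gives the second assertion.
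\end{proof}

\begin{lemma}\label{nil}
Let $g\in\fs$, and define symbols of depth one by
\[
q^\xi_{l+1}=g\cdot q_l^\xi+\sum_\alpha g(x_\alpha,\xi_\alpha)\,\partial_\alpha q_l^\xi,\qquad l\ge0 .
\]
For every $\xi\in\Xi$ the family $(q_l^\xi)_{l\ge0}$ is nilpotent.
\end{lemma}

\begin{proof}
We have $(\ad g)^l\nu=\delta_{l0}A+X_l^{\xi(h)}$, where $X_l^\xi\in\cR_1$ has symbol $q_l^\xi$. A bracket of $r\ge2$ of these fields lies in $\cM$. In its expansion, all terms in which $A$ takes part, or in which a jet or a scalar factor is differentiated, have depth less than $r$. Fix a nowhere analytic $h$ with $\xi(h)=\xi$, and replace jets and scalar factors by their values at $h$. The value of the bracket at $h$ is then $Z(h)$, where $Z\in\cR_r$ has as its symbol the corresponding bracket of the $q_l^\xi$. By Lemma~\ref{indep}, the space $\{Z\in\cR:Z(h)\in\cM(h)\}$ has dimension at most $n$. So it lies in some $\cR_{r_0}$, and the symbol vanishes for $r>r_0$.
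\end{proof}

\section{The classification}\label{sec:class}

We begin with two lemmas on symbols in one variable $m$. The first is a counterpart of the exceptional role of Liouville's equation among the equations $m_{tx}=G(m)$; see \cite{ZS,Mil} for the corresponding characteristic Lie algebras. The use of $\mathfrak{sl}_2$-relations in its proof is suggested by the screening operators of \cite{FF}.

\begin{lemma}\label{liouville}
Let $G$ be a real function whose derivatives span a finite-dimensional space. If the family $(1\otimes G^{(l)})_{l\ge0}$ is nilpotent, then $G''=cG'$ for some $c\in\R$.
\end{lemma}

\begin{proof}
Otherwise the complex span of the $G^{(l)}$ modulo constants has dimension at least two. The eigenspaces of $\partial_m$ on it are one-dimensional. So it contains independent elements $b_1,b_2$ with
\[
b_1'=c_1b_1,\qquad b_2'=c_2b_2+\theta b_1,
\]
where either $c_1\ne c_2$ and $\theta=0$, or $c_1=c_2$ and $\theta=1$. Denote $1\otimes b_{i_1}\otimes\dots\otimes b_{i_k}$ by the word $(i_1\dots i_k)$, and put $e_j=\ad(1\otimes b_j)$. For $\theta=0$, formula \eqref{symb} reads
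\begin{equation}\label{words}
e_j(i_1\dots i_k)=\sum_{r=1}^k(c_{i_1}+\dots+c_{i_r})\,(i_1\dots i_r\,j\,i_{r+1}\dots i_k)-c_j\,(j\,i_1\dots i_k).
\end{equation}

If $c_1=c_2=0$, then \eqref{symb} gives $e_2(1^k)=-(1^{k+1})$, contrary to nilpotency. So we may assume $c_1\ne0$. The coefficient of $(21^k)$ in $e_1^k(2)$ is
\[
k!\prod_{j=0}^{k-1}\Big(c_2+\frac j2c_1\Big).
\]
This holds for $\theta=1$ too, since the additional terms do not contain the letter $2$. The coefficient vanishes for large $k$, so $c_2/c_1$ is real and non-positive, and $\theta=0$. The same computation with the letters exchanged shows that $c_2\neq0$. Hence $c_2/c_1<0$.

Let $Z$ be a non-zero iterated bracket of $(1)$ and $(2)$ of maximal length, so that $e_1Z=e_2Z=0$. Since $e_1(2)=c_2(21)-c_1(12)\ne0$, each word of $Z$ contains both letters. All these words have the same weight $\gamma=c_{i_1}+\dots+c_{i_k}$. Let $f_i$ delete the last letter of a word if it is $i$, and annihilate the word otherwise. By \eqref{words}, $f_ie_i-e_if_i$ multiplies each word containing the other letter by its weight. By induction,
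\[
e_if_i^{\,l+1}Z=-(l+1)\Big(\gamma-\frac l2c_i\Big)f_i^{\,l}Z .
\]
If $l_i\ge0$ is maximal with $f_i^{\,l_i}Z\ne0$, we get $l_1c_1=2\gamma=l_2c_2$, and so $l_1=l_2=0$. But $f_1Z=f_2Z=0$ means $Z=0$, a contradiction.
\end{proof}

\begin{lemma}\label{poly}
Let $r\ge2$, $Z=m\otimes m^r$ and $u=a\,1\otimes m^r+b\,m\otimes m^{r-1}$ with $(a,b)\in\R^2\setminus\{0\}$. Then $(\ad Z)^ku\ne0$ for all $k$.
\end{lemma}

\begin{proof}
Now let the word $(i_1\dots i_k)$ stand for $m\otimes b_{i_1}\otimes\dots\otimes b_{i_k}$, where $b_1=m^r$ and $b_2=m^{r-1}$. By \eqref{symb}, $\ad Z$ acts on words as the operator $e_1$ of \eqref{words} with $c_1=r$, $c_2=r-1$. It sends $(1^i21^j)$ to a positive multiple of $(1^i21^{j+1})$ plus a multiple of $(1^{i+1}21^j)$. So it is injective on the span of the words with exactly one letter $2$. For $P_k=1\otimes b_1^{\otimes k}$ we find
\[
[Z,P_k]=(k+1)\Big(\frac{rk}2-1\Big)P_{k+1}-r\,(21^k).
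\]
If $r\ge3$ and $a\ne0$, the coefficient of $P_{k+1}$ in $(\ad Z)^ku$ never vanishes. In the remaining cases
\[
[Z,u]=\big(b(r-1)-ar\big)(21)-br\,(12)\ne0,
\]
and injectivity applies.
\end{proof}

Below we use changes of coordinate $y=F(x,m)$, and we also write $m$ for the transformed curve. We shall repeatedly use that an analytic function of $x$ whose powers span a finite-dimensional space is constant.

\begin{lemma}\label{profile}
Suppose that $\sigma$ is not affine in $y$. Then there are a rectangle in $\Omega$ and $g\in S$ such that $g$, $g_y$ and $g_{yy}$ have no zeros there and the following holds. If $y=F(x,m)$ with $g\partial_y=\partial_m$ on the rectangle, then
\[
\sigma=\lambda(x,\xi)F_m,\qquad F_{mmm}=cF_{mm}
\]
for a function $\lambda$ and a constant $c$.
\end{lemma}

\begin{proof}
Choose $g=\sigma_i^{\xi^*}$ with $g_{yy}\not\equiv0$, and a rectangle on which $gg_yg_{yy}\ne0$. Fix $x$ in its base, and let $\fs_x$ be the restriction of $\fs$. By Lie's theorem \cite[Chapter~2]{Olv}, a finite-dimensional Lie algebra of analytic vector fields on the line, near a point where they do not all vanish, is in a suitable coordinate $m$ one of
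\[
\langle\partial_m\rangle,\qquad\langle\partial_m,m\partial_m\rangle,\qquad\langle\partial_m,m\partial_m,m^2\partial_m\rangle .
\]
Write $y=F(m)$ in such a coordinate for $\fs_x$. In the last two cases the relation $[m\partial_m,\partial_m]=-\partial_m$ shows that $\partial_m$ is nilpotent on the restriction of the space $E$ of Lemma~\ref{module}. So $F$ is a non-constant polynomial. This excludes the third case, because $m^2\partial_m$ would raise its degree indefinitely.

In the second case $F$ has degree $r\ge2$, since $g_{yy}\ne0$. Write $\sigma_i^\xi\partial_y=(c_im+\lambda_i)\partial_m$. Then
\begin{equation}\label{q0}
q_0^\xi=\rho\,m\otimes mF'+\beta\,(m\otimes F'+1\otimes mF')+\gamma\,1\otimes F',
\end{equation}
with numbers $\rho=\sum c_i^2$, $\beta$, $\gamma$ depending on $\xi$. Fix $\xi$ with $\rho>0$, and apply Lemma~\ref{nil} to an element of $\fs$ which restricts to $\partial_m$. The symbol $q_1^\xi$ is $\partial_m\cdot q_0^\xi$ plus a symbol of the form \eqref{q0}. Subtracting a multiple of $q_0^\xi$, we can remove the first coefficient of the latter; call the result $\tilde q$. Grade symbols by their total degree in $m$. Up to a non-zero factor, the leading terms of $q_0^\xi$ and $\tilde q$ are
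\[
\rho\,m\otimes m^r\qquad\text{and}\qquad(\rho+\tilde\beta)\,1\otimes m^r+(r\rho+\tilde\beta)\,m\otimes m^{r-1}
\]
for some $\tilde\beta$, and the second is non-zero. As \eqref{symb} is homogeneous, Lemma~\ref{poly} shows that $(\ad q_0^\xi)^k\tilde q\ne0$ for all $k$. This contradicts Lemma~\ref{nil}.

So $\fs_x$ is spanned by $g$ for every $x$ in the base. In the coordinate of the statement this means $\sigma=\lambda(x,\xi)F_m$, and at fixed $x$ we have $q_0^\xi=|\lambda|^2\,1\otimes G$ with $G=F_m$. Apply Lemma~\ref{nil} to $g$ and $\xi^*$. Then $|\lambda|^2\ge1$, and $q_l^{\xi^*}$ is $|\lambda|^2\,1\otimes G^{(l)}$ plus a combination of the $1\otimes G^{(k)}$ with $k<l$. Lemmas~\ref{module} and \ref{liouville} give $F_{mmm}=c(x)F_{mm}$. Finally $F_{mm}=gg_y\ne0$, and all $c(x)^kF_{mm}$ lie in the restriction of $E$. Hence $c$ is constant.
\end{proof}

\begin{lemma}\label{volterra}
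Let the entries of the column $\eta$ be a basis of a space $V\subset\cA_0$, and let $b$ be a symmetric matrix. If the operator $u\mapsto\eta^\top b\,I(\eta u)$ maps $V$ into $V$, then $b=0$.
\end{lemma}

\begin{proof}
With $\Gamma=I(\eta\eta^\top)$, the hypothesis says $\eta^\top b\Gamma=\eta^\top M$ for a constant matrix $M$. This matrix is nilpotent, since a Volterra operator has no non-zero eigenvalue. Multiply by $\eta$ from the left, add the transpose and integrate. The result is $\Gamma b\Gamma=\Gamma M+M^\top\Gamma$. By analyticity $\Gamma$ is strictly increasing in the order of symmetric matrices, so
\[
b=M\Gamma(x)^{-1}+\Gamma(x)^{-1}M^\top,\qquad x>0 .
\]
For $0<x<x'$, the matrix $P=\Gamma(x)^{-1}-\Gamma(x')^{-1}$ is positive definite and $MP+PM^\top=0$. Thus $P^{-1/2}MP^{1/2}$ is skew-symmetric and nilpotent. Hence $M=0$ and $b=0$.
\end{proof}

\begin{lemma}\label{quad}
If $\sigma$ is not affine in $y$, then it is of class {\rm(Q)}.
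\end{lemma}

\begin{proof}
In the coordinate of Lemma~\ref{profile}, the field $A+B^\xi$ is $m'+b(x,m,\xi)$ with
\[
b=\frac{F_x-\frac12|\lambda|^2F_{mm}}{F_m}.
\]
By Lemma~\ref{module}, $b$ satisfies a linear differential equation in $m$ with constant coefficients, so it extends to an entire function of $m$. The numerator and the denominator are entire in $m$ as well. Therefore the numerator vanishes at every complex zero of $F_m$.

\emph{Step 1: $c=0$.} Suppose not. After rescaling $g$ and shifting $m$ by a function of $x$, we have $F=\epsilon e^m+w(x)m+v(x)$ with $\epsilon=\pm1$. Here $w\ne0$, because $g_{yy}\ne0$. The functions $(\sigma_i^\xi\partial_y)^ky=\epsilon\lambda_i^ke^m$, $k\ge2$, lie in the restriction of $E$. So $\lambda$ does not depend on $x$. Put $\rho=|\lambda|^2$. At the infinitely many zeros of $F_m=\epsilon e^m+w$ we get $w'm+v'+\rho w/2=0$. Hence $w$ is constant and $v'=-\rho w/2$. In particular $\rho$ is a positive constant, and $b=-\rho/2$.

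The identities $\sigma=\lambda(\xi)g$, $gg_y=g-w$ and $g_x=\frac12\rho w\,g_y$ extend to $\Omega$. They show first that $g$ has no zeros, and then that $g-w$ has none. So $m=\log|g-w|$ is a global coordinate, in which $g$ is the constant field $1$ and
\[
\nu=m'+\rho\big(\epsilon Ie^m+wx-\tfrac12\big).
\]
For a polynomial $\pi(x)$, let $Y_\pi\in\cR_1$ be the field given by $I(\pi e^m)$ in this coordinate. From $[g,\nu]=\epsilon\rho Y_1$ we get $Y_1\in\fg$. Hence the bracket with $\nu_0=m'+\rho wx$ preserves $\cM$. Integration by parts yields
\[
[\nu_0,Y_\pi]=Y_{\rho wx\pi-\pi'}-\pi(0)e^{m(0)}g,
\]
and the last term lies in $\cM$. So $\fg$ contains fields $Y_\pi$ with $\pi$ of every degree. This contradicts $\dim\fg\le n$.

\emph{Step 2: the square root.} Now $F=v(x)+\kappa(x)(m-m_0(x))^2$, and the condition at $m=m_0$ is $v'=\kappa|\lambda|^2$. This gives
\[
|\sigma|^2=4v'(x)\,(y-v(x)),\qquad v'\not\equiv0 .
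\]
In particular $v'=\frac14\partial_y|\sigma|^2$. So $v$ extends analytically to $[0,L]$, and the identity holds on $\Omega\times\Xi$. Since $|\sigma|^2$ cannot change sign, $\epsilon(y-v)>0$ on $\Omega$ for a sign $\epsilon$. We change notation and use the global coordinate $m=\sqrt{2\epsilon(y-v)}$. By analytic continuation $\sigma=m\lambda(x,\xi)$ with a new analytic $\lambda$, which satisfies $v'=\frac\epsilon2|\lambda|^2$. In this coordinate $\sigma_i^\xi$ is the constant field $\epsilon\lambda_i(\cdot,\xi)$, and
\[
\nu=m'+K^{\xi(h)}m,\qquad K^\xi u=\epsilon\langle\lambda,I(\lambda u)\rangle .
\]

\emph{Step 3: the covariance is constant.} Let $V\subset\cA_0$ be the space of $u$ for which the constant field $u$, in the coordinate $m$, belongs to $\fg$. Let $\eta$ be a basis of $V$. Then $\lambda=s(\xi)^\top\eta$ with $s$ analytic, and $K^\xi u=\epsilon\,\eta^\top a(\xi)I(\eta u)$ with $a=ss^\top$. For $u\in V$, relation \eqref{star} says that the affine field
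\[
m\mapsto u'+K^\xi u+Tm
\]
lies in $\fg$, where $T$ is a real linear combination of the $\partial_\alpha K^\xi$. Brackets with $V$ give $TV\subset V$, so $T=0$ by Lemma~\ref{volterra}. Thus $(A+K^\xi)V\subset V$ for every $\xi$. Applying the same lemma to $K^\xi-K^{\xi'}$, we see that $a$ is constant. The invariance of $V$ now reads $\eta'+\epsilon\Gamma a\eta=C\eta$, which completes (Q).
\end{proof}

\begin{lemma}\label{aff}
If $\sigma$ is affine in $y$, then it is of class {\rm(A)} or {\rm(L)}.
\end{lemma}

\begin{proof}
Let $c_i=\partial_y\sigma_i$. Since $(\sigma_i^\xi\partial_y)^{k+1}y=c_i^k\sigma_i^\xi\in E$, the $c_i$ depend on $\xi$ only. Put $V=\fg\cap\cA_0$. To prove (A) it suffices to find a subspace $\fa\subset\fg$ of fields $ch+u$ which contains $S$ and all $R_g^\xi$, $g\in\fa$. Indeed, any linear space of such fields is a Lie algebra, and therefore the term $\mu-\nu$ does not affect the condition in (A).

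If all $c_i$ vanish, then $N^\xi\in\cA_0$, and by \eqref{star} we can take $\fa=V$.

Otherwise $S$ contains a field $H=y-v(x)$. Put $m=y-v$ and $\fa=\R H+V$. Then $\sigma_i^\xi=c_im+u_i$ with $u_i\in V$. Let $\mathcal P$ be the space of the fields
\[
\rho\,mIm+T_\beta+cm+u,\qquad\text{where }T_\beta=\beta Im+mI\beta,
\]
with $\rho,c\in\R$, $\beta\in V$ and $u\in\cA_0$. It contains $N^\xi$ and $[\fa,A]$. It is invariant under $\ad\fa$, because $[u,mIm]=T_u$. So $R_g^\xi\in\mathcal P\cap\fg$ for $g\in\fa$. Since $H\in\fg$, the homogeneous components of an element of $\mathcal P\cap\fg$ lie in $\fg$.

Suppose $V\ne0$. If $T_\beta\in\fg$, then $[u,T_\beta]\in V$ for $u\in V$, and $I[u,T_\beta]=I\beta\cdot Iu$. So multiplication by $I\beta$ preserves the non-zero finite-dimensional space $IV$. Hence $I\beta$ is constant, and $\beta=0$. It follows from $[u,mIm]=T_u$ that $mIm\notin\fg$ either. Thus $\mathcal P\cap\fg=\fa$, and (A) holds.

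If $V=0$, then $\sigma_i=c_i(\xi)(y-v)$. The component of degree zero of $R_H^\xi$ is $-v'$ and lies in $V$. So $v$ is constant, and (L) holds.
\end{proof}

We now drop the assumption of finite rank.

\begin{theorem}\label{main}
For a volatility $\sigma$ the following are equivalent.
\begin{enumerate}
\item The model is finite-dimensional at every curve of a non-meagre subset of $\cU$.
\item The model has a finite-dimensional realization at every $h\in\cU$.
\item $\sigma$ is of class {\rm(A)}, {\rm(Q)} or {\rm(L)}.
\end{enumerate}
In these three cases the solution has, respectively, the form
\begin{align}
f(t,T)&=g_0(t,T)+\sum_jZ_t^j\,g_j(t,T),\label{solA}\\
f(t,T)&=v(T-t)+\frac\epsilon2\big(g(t,T)+\langle\eta(T-t),Z_t\rangle\big)^2,\label{solQ}\\
f(t,T)&=v+\frac{M_t\,(h(T)-v)}{\big(1-U_t\int_0^T(h-v)\big)^2},\label{solL}
\end{align}
with deterministic $g_j$, $g$ and diffusions $Z$, $(M,U)$.
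\end{theorem}

\begin{proof}
(2) implies (1), since smooth maps do not raise Hausdorff dimension and $\cU$ is a Baire space.

Assume (1). By Proposition~\ref{ac}, the closed sets $\{h:\dim\cL(h)\le n\}$ cover a non-meagre set. So one of them has an interior point, and by analyticity along segments it equals $\cU$. Lemmas~\ref{quad} and \ref{aff} give (3).

It remains to construct the realizations. The deterministic equations below are ordinary differential equations in $C[0,L]$ when written in the variable $T=t+x$. Their local solutions are smooth, since the $T$-derivatives satisfy linear equations.

(A) Let $X_1,\dots,X_k$ be a basis of $\fa$. For small $z\in\R^k$ write $X=\sum z_jX_j$, $X(h)=ch+u$ and $h_\theta=h+\theta X(h)$. Then $X(h_\theta)=(1+\theta c)X(h)$, and therefore
\[
\frac d{d\theta}\,\frac{\mu(h_\theta)}{1+\theta c}=\frac{[X,\mu](h_\theta)}{(1+\theta c)^2}.
\]
Each $X_j(h_\theta)$ is $X_j(h)$ plus a constant multiple of $\theta X(h)$, and $\xi(h_\theta)$ is a function of $\theta z$ and $\xi(h)$. So (A) provides smooth functions $b_j$, $s_{ji}$ of $(z,\xi(h))$ with
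\[
\mu(h_1)=(1+c)\mu(h)+\sum_jb_jX_j(h),\qquad \sigma_i(h_1)=\sum_js_{ji}X_j(h).
\]
Let $\dot\psi_t=\mu(\psi_t)$, $\psi_0=h$, and let $dZ=b(Z,\xi(\psi_t))\,dt+s(Z,\xi(\psi_t))\circ dW$, $Z_0=0$. By the chain rule, $r_t=\psi_t+\sum Z_t^jX_j(\psi_t)$ is the solution. This is \eqref{solA}.

(Q) Let $Ku=\epsilon\,\eta^\top aI(\eta u)$. By It\^o's formula and $v'=\frac\epsilon2\eta^\top a\eta$, the substitution $r=v+\frac\epsilon2m^2$ turns \eqref{hjm} into
\[
dm=(A+K)m\,dt+\epsilon\langle\eta,s(\xi_t)\,dW\rangle .
\]
Componentwise we have $(A+K)\eta=C\eta$. So $m_t=\psi_t+\langle\eta,Z_t\rangle$, where $\dot\psi=(A+K)\psi$, $\psi_0=m_0$ and $dZ=C^\top Z\,dt+\epsilon s(\xi_t)\,dW$, $Z_0=0$. This is \eqref{solQ}, and $Z$ is Gaussian because $ss^\top$ is constant.

(L) Put $Y=I(h-v)$. For $f$ as in \eqref{solL}, the vector $\xi_t$ is a smooth function of $(t,M_t,U_t)$, and
\[
\int_t^T(f(t,u)-v)\,du=\frac{M_tY(T)}{1-U_tY(T)}-\frac{M_tY(t)}{1-U_tY(t)} .
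\]
It\^o's formula shows that $f$ solves \eqref{hjm} if $M_0=1$, $U_0=0$ and, with $\lambda=\lambda(\xi_t)$,
\[
dM=M\langle\lambda,dW\rangle-\frac{|\lambda|^2M^2\,Y(t)}{1-UY(t)}\,dt,\qquad dU=\tfrac12|\lambda|^2M\,dt .\qedhere
\]
\end{proof}

\begin{remark}
The theorem concerns volatilities of the stated form. It makes no assertion about models, such as a calibrated Black--Karasinski model, whose volatility is given by a non-local functional of the curve. Nor does it exclude explosion in finite time, which is well known to occur in class {\rm(L)}; see \cite{HJM,PZ}.
\end{remark}

\section{Applications}\label{sec:appl}

A volatility is \emph{local} if it does not depend on $\xi$. In this case the list is completely explicit, and the meagre exceptional set can be located. Recall that a function is quasi-exponential if its derivatives span a finite-dimensional space.

\begin{theorem}
Let $\sigma=\sigma(x,y)$ be local. The model has a finite-dimensional realization at every initial curve if and only if one of the following holds:
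\begin{enumerate}
\item $\sigma$ is a quasi-exponential function of $x$ alone;
\item $\sigma$ is of class {\rm(Q)} with constant $s$;
\item $\sigma=(y-v)\lambda$ with constants $v\in\R$ and $\lambda\in\R^d$.
\end{enumerate}
For any other local volatility, every $h\in\cU$ at which the model is finite-dimensional is real analytic on a dense open subset of $[0,L]$.
\end{theorem}

\begin{proof}
The three cases belong to (A), (Q) and (L). For the converse we only have to revisit the proof of Lemma~\ref{aff}, where now $\partial_\alpha N^\xi=0$. If some $c_i\ne0$, then $R_H^\xi$ has the quadratic component $\sum c_i^2\,mIm$. So $mIm\in\fg$, which forces $V=0$ and gives (3). If all $c_i$ vanish, then $R_u^\xi=u'$ for $u\in V$. So $V$ is invariant under differentiation, which gives (1).

For the last assertion we use the fields $\hat X(t,f)$ of the appendix, for which the drift is $\partial_t+\widehat{\mu-A}$. Replace the integral $\int_t^T$ in this drift by $\int_0^T$. This adds a combination of the $\hat\sigma_i$ with the smooth scalar coefficients $\int_0^t\hat\sigma_i$. So it does not change the span, at any point, of the $\hat\sigma_i$ and their iterated brackets with each other and with the drift. The new brackets are sums of iterated integrals \eqref{iter} in which $t$ is a parameter. At $t=0$ they span a subspace $\fg_0\subset\cR$, and $\cL(h)=\fg_0(h)$ for all $h\in\cU$.

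Suppose the model is finite-dimensional at a curve $h$ which is analytic at no point of some interval. Then $\dim\fg_0=\dim\cL(h)<\infty$ by Lemma~\ref{indep} and Proposition~\ref{ac}. So the assumption of finite rank holds, and $\sigma$ is on the list.
\end{proof}

\begin{example}
Let $\Omega=\{y>0\}$ and $\sigma=\phi(x,\xi)\,y^\gamma$, with $\gamma\ne0$ and $\phi\not\equiv0$. There are realizations at a non-meagre set of initial curves if and only if $\gamma=1$ and $\phi$ does not depend on $x$. In particular the plain square root $\gamma=\frac12$ never qualifies, because $v=0$ forces $\sigma=0$ in {\rm(Q)}. Neither does the damped proportional volatility $e^{-\beta x}y$ with $\beta\ne0$.
\end{example}

\appendix
\section{Absolute Continuity for Small Times}

The following proposition adapts the probabilistic proof of H\"ormander's theorem; see \cite{Nua}, and \cite{BT} for a version in infinite dimension. We use two standard facts.

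First, the solution of an It\^o equation in a separable Hilbert space with Lipschitz $C^1$ coefficients belongs to $\mathbb D^{1,2}$. Its Malliavin derivative $D^i_s$ solves the linearized equation, started at time $s$ from the $i$-th diffusion coefficient \cite[Chapter~5]{CT}.

Second, by the criterion of Bouleau and Hirsch, a random vector with components in $\mathbb D^{1,2}$ has an absolutely continuous law on the event where its Malliavin matrix is invertible \cite[Section~2.1]{Nua}.

\begin{proposition}\label{ac}
Let $h\in\cU$ and $\dim\cL(h)\ge N$. There are $T_1,\dots,T_N\in\,]0,L]$ and events $E_t\subset\{t<\tau\}$, with $\Pa(E_t)\to1$ as $t\downarrow0$, such that the law of $(f(t,T_1),\dots,f(t,T_N))$ under $1_{E_t}\Pa$ is absolutely continuous. In particular, if the model is finite-dimensional at $h$, then $\dim\cL(h)<\infty$.
\end{proposition}

\begin{proof}
For $X\in\cF$, small $t\ge0$ and curves $f$ on $[0,L]$ uniformly close to $h$, put
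\[
\hat X(t,f)(T)=X(f(t+\cdot))(T-t),\qquad 0\le T\le L .
\]
This makes sense for $T<t$ too, since the functions defining $X$ extend a little beyond $x=0$. The operation preserves brackets, and $\partial_t\hat X=\widehat{[A,X]}$.

Let $H^k$ denote the Sobolev spaces on $[0,L]$, and let $H=H^1$. With $\alpha=\sum\sigma_iI\sigma_i$, the equation
\[
df_t=\hat\alpha(t,f_t)\,dt+\sum_i\hat\sigma_i(t,f_t)\,dW_t^i,\qquad f_0=h,
\]
extends \eqref{hjm} to all $T\in[0,L]$. Its coefficients are smooth and Lipschitz near $h$ in every $H^k$, $k\ge1$, uniformly for small $t$. So $f_t$ is an It\^o process in each $H^k$ up to a positive stopping time. We multiply the coefficients by a smooth cut-off on $H$ which equals $1$ near $h$. This changes nothing before a positive stopping time, and it gives $f_t\in\mathbb D^{1,2}(H)$.

The derivative of each coefficient is the sum of a multiplication by an element of $H$ and a Hilbert--Schmidt operator. Indeed, the benchmarks and the cut-off contribute operators of finite rank, and integration factors through the Hilbert--Schmidt embedding $H^2\subset H^1$. Pairs consisting of a multiplier and a Hilbert--Schmidt operator form a unital algebra, which is a Hilbert space with continuous product. The linear equations for the Jacobian $J_t$ and for its inverse can be solved in this algebra. Thus $J_t$ is invertible and norm continuous, $J_0$ is the identity, and
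\[
D_s^if_t=J_tZ_s^{\sigma_i},\qquad\text{where } Z_s^X=J_s^{-1}\hat X(s,f_s).
\]
For $X\in\cF_q$, the map $\hat X$ is $C^1$ in $t$ and smooth in $f\in H^{q+2}$. Hence, up to a positive stopping time, It\^o's formula gives
\begin{equation}\label{ito}
dZ^X=\Big(Z^{[\mu,X]}+\frac12\sum_iZ^{[\sigma_i,[\sigma_i,X]]}\Big)ds+\sum_iZ^{[\sigma_i,X]}\,dW^i .
\end{equation}

Let $R_t\subset H$ be the random closed span of the $Z_s^{\sigma_i}$ with $s\le t$ and $1\le i\le d$. Call $X$ good if there is a stopping time $\tau_X>0$ such that for each $t>0$, almost surely on $\{t<\tau_X\}$, we have $Z_s^X\in R_t$ for all $s\le t$. The $\sigma_i$ are good.

Let $X$ be good. The covariation of $Z^X$ and $W^i$ equals $\int_0^sZ_u^{[\sigma_i,X]}du$. Along a suitable sequence of partitions it is the almost sure uniform limit of the sums $\sum\Delta Z^X\Delta W^i$, which lie in $R_t$. Differentiating in $s$, we see that $[\sigma_i,X]$ is good, and then so is $[\sigma_i,[\sigma_i,X]]$. The stochastic integrals in \eqref{ito} are likewise limits of sums in $R_t$. So the drift lies in $R_t$, and $[\mu,X]$ is good. Hence every $X\in\cL$ is good. In particular $X(h)\in R_t$ on $\{t<\tau_X\}$.

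Choose $X_1,\dots,X_N\in\cL$ and $T_1,\dots,T_N>0$ with $\det(X_k(h)(T_l))\ne0$. For $t<\min T_l$, let $E_t$ be the event that $t$ precedes the finitely many stopping times involved and that $\det\big((J_tX_k(h))(T_l)\big)\ne0$. Then $\Pa(E_t)\to1$. On $E_t$, the vectors $\big((J_tZ_s^{\sigma_i})(T_l)\big)_{l\le N}$ span $\R^N$ and depend continuously on $s$. So the Malliavin matrix of $(f(t,T_l))_{l\le N}$ is invertible on $E_t$, and the first assertion follows.

Finally, evaluation at $T_1,\dots,T_N$ is Lipschitz. It maps a set $B_t$ of Hausdorff dimension less than $N$ into a Lebesgue null set. Therefore
\[
\Pa(t<\tau,\ f(t,\cdot)\in B_t)\le1-\Pa(E_t)\to0 .
\]
If $\dim\cL(h)=\infty$, this applies to every $N$, and the model is not finite-dimensional at $h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} F.~Baudoin and J.~Teichmann, \emph{Hypoellipticity in infinite dimensions and an application in interest rate theory}, Ann. Appl. Probab. \textbf{15} (2005), 1765--1777.

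\bibitem{BS} T.~Bj\"ork and L.~Svensson, \emph{On the existence of finite-dimensional realizations for nonlinear forward rate models}, Math. Finance \textbf{11} (2001), 205--243.

\bibitem{CT} R.~Carmona and M.~Tehranchi, \emph{Interest Rate Models: an Infinite Dimensional Stochastic Analysis Perspective}, Springer, 2006.

\bibitem{DDMS} M.~Deneufch\^atel, G.~H.~E.~Duchamp, V.~Hoang Ngoc Minh and A.~I.~Solomon, \emph{Independence of hyperlogarithms over function fields via algebraic combinatorics}, Algebraic Informatics, Lecture Notes in Comput. Sci. 6742, Springer, 2011.

\bibitem{FF} B.~Feigin and E.~Frenkel, \emph{Integrals of motion and quantum groups}, Integrable Systems and Quantum Groups, Lecture Notes in Math. 1620, Springer, 1996.

\bibitem{FT1} D.~Filipovi\'c and J.~Teichmann, \emph{Existence of invariant manifolds for stochastic equations in infinite dimension}, J. Funct. Anal. \textbf{197} (2003), 398--432.

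\bibitem{FT2} D.~Filipovi\'c and J.~Teichmann, \emph{Regularity of finite-dimensional realizations for evolution equations}, J. Funct. Anal. \textbf{197} (2003), 433--446.

\bibitem{FT3} D.~Filipovi\'c and J.~Teichmann, \emph{On finite-dimensional term structure models}, arXiv:math/0201204.

\bibitem{GK} V.~Goodman and K.~Kim, \emph{One-factor term structure without forward rates}, arXiv:math/0612035.

\bibitem{HJM} D.~Heath, R.~Jarrow and A.~Morton, \emph{Bond pricing and the term structure of interest rates: a new methodology for contingent claims valuation}, Econometrica \textbf{60} (1992), 77--105.

\bibitem{Jam} F.~Jamshidian, \emph{Bond, futures and option evaluation in the quadratic interest rate model}, Appl. Math. Finance \textbf{3} (1996), 93--115.

\bibitem{Mil} D.~V.~Millionschikov, \emph{Lie algebras of slow growth and Klein--Gordon equation}, arXiv:1711.03706.

\bibitem{Nua} D.~Nualart, \emph{The Malliavin Calculus and Related Topics}, 2nd ed., Springer, 2006.

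\bibitem{Olv} P.~J.~Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{PZ} S.~Peszat and J.~Zabczyk, \emph{Heath--Jarrow--Merton model with linear volatility}, arXiv:2304.08075.

\bibitem{RS} P.~Ritchken and L.~Sankarasubramanian, \emph{Volatility structures of forward rates and the dynamics of the term structure}, Math. Finance \textbf{5} (1995), 55--72.

\bibitem{ZS} A.~V.~Zhiber and A.~B.~Shabat, \emph{Klein--Gordon equations with a nontrivial group}, Soviet Phys. Dokl. \textbf{24} (1979), 607--609.

\end{thebibliography}

\end{document}
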